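\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newenvironment{rk}{\begin{quote}{{\bf Remark} --}}{\end{quote}}
\newenvironment{preuve}{\medbreak \noindent {\bf Proof~---}}{\hfill $\square$ \medbreak}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Graphe}{{\mathcal G}}
\newcommand{\divi}{\operatorname{div}}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theointro}{Theorem}

\title{\bfseries Recursive towers of curves over finite fields using invariant divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hallouin and Perret proved that an irreducible recursive tower over a finite field has at most one non-zero invariant~$\beta_r$, provided that desingularization creates few points. We give a short proof which does not need this proviso. A comparison of degrees shows that the rational points of the tower are asymptotically described by one invariant divisor on the bottom curve, and a known argument shows that such a divisor is unique up to a scalar. No spectral theory, intersection theory or study of singularities is used. It also follows that a good irreducible recursive tower has a totally split point at some level.
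\end{abstract}

\tableofcontents

\bigskip

\noindent AMS classification: 11G20, 14G05, 14G15, 14H05.

\noindent Keywords: recursive towers, curves with many points, correspondences, invariant divisors.

\section*{Introduction}

Explicit sequences of curves with many points over a finite field go back to Garcia and Stichtenoth~\cite{GS}, and most of them are {\em recursive}. In the language of Elkies~\cite{Elkies}, one starts from a curve~$X$ over~$\FF_q$ and a correspondence $\Gamma\subset X\times X$ of type~$(d,d)$, and one takes the normalizations~$\widetilde C_n$ of the curves
$$
C_n=\{(P_1,\dots,P_n)\in X^n \mid (P_i,P_{i+1})\in\Gamma \text{ for } 1\leq i<n\}.
$$
If $g_n$ is the genus of~$\widetilde C_n$, the quality of the tower is measured by
$$
\lambda_r=\lim_{n\to\infty}\frac{\#\widetilde C_n(\FF_{q^r})}{g_n},
\qquad
\beta_r=\lim_{n\to\infty}\frac{\#\{\text{closed points of degree $r$ of }\widetilde C_n\}}{g_n}.
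$$
One calls the tower {\em good} when some~$\lambda_r$ is positive.

The main theorem of Hallouin and Perret \cite[Theorem~22]{HP} says that at most one~$\beta_r$ is non-zero, if the~$C_n$ are irreducible, if $g_n\to\infty$, and if
\begin{quote}
(H)\quad $\#\widetilde C_n(\overline{\FF}_q)-\#C_n(\overline{\FF}_q)=o(d^n)$,
\end{quote}
where the difference means the number of extra points created by normalization. Their proof has two stages. The first shows that the directed graph of~$\Gamma$ has at most one finite $d$-regular strongly connected component \cite[Theorem~19]{HP}. It uses the singularities of the~$C_n$, intersection theory on $X\times X$ and diophantine approximation. The second stage passes from the graph to the~$\beta_r$. It counts paths by Perron--Frobenius theory and Gelfand's formula, and then needs~(H) to go from~$C_n$ to~$\widetilde C_n$.

The first stage is now well understood in terms of divisors. Building on functional equations of Lenstra~\cite{Lenstra} and Beelen~\cite{Beelen}, Hallouin and Perret \cite[\S3.1]{HP2} extended their uniqueness theorem by using that degree zero divisor classes and non-zero constants are torsion over~$\overline{\FF}_q$. Krishnamoorthy \cite[Theorem~9.6]{Krish} gave an independent algebro-geometric proof of uniqueness, for correspondences without a core. Bella\"iche~\cite{Bellaiche} studied the question for general self-correspondences, in particular over algebraic extensions of finite fields. We know of no later treatment of the second stage, and of none that avoids~(H).

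\bigskip

Our purpose is to prove the main theorem directly on the smooth curves, without passing through the graph. The new ingredient is proposition~\ref{limit}. We push the divisor of $\FF_{q^r}$-points of~$\widetilde C_n$ down to~$X$ and divide by the degree of the cover. The resulting divisors decrease to a limit~$D_r$. Two comparisons of degrees show that~$D_r$ is invariant under~$\Gamma$ and accounts for almost all the $\FF_{q^r}$-points. This replaces the whole second stage, and (H) never comes up.

\medbreak

Section~\ref{s_model} contains the notations and the degrees of the maps in the tower.

\medbreak

In section~\ref{s_divisors}, we recall a base change formula and prove that invariant divisors are unique up to a scalar (proposition~\ref{rigid}). The latter is the torsion argument just mentioned, and we claim no novelty for it. The graph theorem of~\cite{HP} is a special case:

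\begin{theointro}
If all the~$C_n$ are irreducible, then the graph of~$\Gamma$ has no more than one finite $d$-regular strongly connected component.
\end{theointro}

In section~\ref{s_asymptotic}, we construct the divisors~$D_r$ and deduce the main theorem of~\cite{HP}, with hypothesis~(H) removed:

\begin{theointro}
If all the~$C_n$ are irreducible and $g_n\to\infty$, then $\beta_r\neq0$ for at most one~$r\geq1$.
\end{theointro}

We end with a by-product. Beelen's survey \cite[\S3.1]{Survey} lists as open the question whether a good recursive tower must have a totally split place at some level. Corollary~\ref{split} gives a positive answer for the irreducible towers considered here.

Apart from elementary field theory, the proofs use four textbook facts: the Riemann--Hurwitz formula, weak approximation, the formula for the divisor of a norm, and the finiteness of the class number. No result of \cite{HP,HP2,Krish,Bellaiche} is assumed.

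\section{The smooth model of a recursive tower}\label{s_model}

\subsection{Recursive towers and their projections}\label{s_setup}

We keep the setting of~\cite{HP}, where the curves of an irreducible tower are absolutely irreducible by definition. The following is assumed throughout.

\begin{quote}
{\bfseries Hypotheses~---~}{\em $X$ is a smooth projective absolutely irreducible curve over~$\FF_q$, and $\Gamma\subset X\times X$ is a reduced absolutely irreducible curve over~$\FF_q$ whose two projections have the same degree~$d\geq2$. All the curves~$C_n$ are absolutely irreducible.}
\end{quote}

Put $k=\overline{\FF}_q$. Points and function fields are taken over~$k$. A point has {\em degree}~$r$ if its field of definition is~$\FF_{q^r}$. For a curve~$Y$, we write $N_r(Y)=\#Y(\FF_{q^r})$ and $B_r(Y)$ for the number of closed points of degree~$r$, so that $Y$ has $rB_r(Y)$ points of degree~$r$.

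It is convenient to shift the index and to put $Y_n=\widetilde C_{n+1}$ for $n\geq0$. The coordinates give morphisms $x_0,\dots,x_n:Y_n\to X$, and the fields $x_i^*k(X)$ generate~$k(Y_n)$. Thus $Y_0=X$, and $Y_1$ is the normalization of~$\Gamma$, whose two coordinates we also call~$\pi_1$ and~$\pi_2$. For $m,n\geq0$, there is a commutative square of finite morphisms defined over~$\FF_q$
\begin{equation}\label{square}
\begin{CD}
Y_{m+n} @>{v}>> Y_n\\
@V{u}VV @VV{x_0}V\\
Y_m @>>{x_m}> X
\end{CD}
\end{equation}
in which $u$ keeps the first $m+1$ coordinates and $v$ keeps the last $n+1$. The field $k(Y_{m+n})$ is the compositum of $u^*k(Y_m)$ and $v^*k(Y_n)$.

\subsection{Degree and genus sequences}

\begin{lem}\label{degrees}
In the square~\eqref{square}, the vertical maps have degree~$d^n$ and the horizontal maps have degree~$d^m$. If $g(Y_n)\to\infty$, then $d^n=O(g(Y_n))$.
\end{lem}

\begin{preuve}
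The fields $\pi_1^*k(X)$ and $\pi_2^*k(X)$ generate $k(Y_1)$, so they do not both lie in $k(Y_1)^p$, where $p$ is the characteristic. Hence one of the~$\pi_i$ is separable. After reversing the order of the coordinates if necessary, it is~$\pi_1$. A general fiber of $u:Y_{n+1}\to Y_n$ then has $d$ points, and the description of $k(Y_{n+1})$ as a compositum gives $\deg u\leq d$. So this map is separable of degree~$d$, which settles the vertical maps.

On $Y_n$, the coordinates $x_i$ and $x_{i+1}$ are the composites of one map $Y_n\to Y_1$ with $\pi_1$ and~$\pi_2$. So all coordinates have degree~$d^n$, which settles the horizontal maps.

Finally, Riemann--Hurwitz gives $g(Y_{n+1})-1\geq d\,(g(Y_n)-1)$, and $g(Y_n)\geq2$ for large~$n$.
\end{preuve}

\section{Divisors and recursive towers}\label{s_divisors}

\subsection{Some basic properties of divisors}

Our divisors have {\em real} coefficients. Inequalities, maxima and limits of divisors are taken coefficient by coefficient. A finite morphism~$w$ of smooth projective curves gives linear maps $w_*$ and~$w^*$, defined by
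$$
w_*Q=w(Q),\qquad w^*P=\sum_{w(Q)=P}e(Q|P)\,Q,
$$
where $e(Q|P)$ is the ramification index. Both preserve inequalities, and $w^*$ preserves maxima. The map $w_*$ preserves degrees, and $w_*w^*$ is multiplication by~$\deg w$. For a non-zero function~$f$, the divisor $w_*\divi f$ is the divisor of the norm of~$f$ \cite[Proposition~1.4]{Fulton}.

The next lemma is the usual base change formula.

\begin{lem}\label{basechange}
In the square~\eqref{square}, one has $u_*v^*E=x_m^*(x_0)_*E$ for every divisor~$E$ on~$Y_n$.
\end{lem}

\begin{preuve}
A basis of $k(Y_n)$ over $k(X)$ spans $k(Y_{m+n})$ over $k(Y_m)$, and by lemma~\ref{degrees} it is again a basis. So a function $f\in k(Y_n)^*$ has the same norm in both extensions. This is the formula for $E=\divi f$.

In general, the coefficient of either side at $Q\in Y_m$ depends only on the part of~$E$ in the finite set $x_0^{-1}(x_m(Q))$. By weak approximation \cite[Theorem~1.3.1]{Sti}, an integral divisor agrees on this set with a principal one. The real case follows by linearity.
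\end{preuve}

\subsection{Invariant divisors and finite regular components}

\begin{defi}
A divisor~$D$ on~$X$ is {\bfseries invariant} if $\pi_1^*D=\pi_2^*D$ on~$Y_1$.
\end{defi}

The following proof is the known one (compare \cite{HP2,Krish,Bellaiche}), written for real coefficients.

\begin{prop}\label{rigid}
An invariant divisor of degree zero is zero. Consequently, any two non-zero effective invariant divisors are proportional.
\end{prop}

\begin{preuve}
For divisors supported in a given finite set, being invariant of degree zero is a homogeneous linear system with integer coefficients. If it has a non-zero solution, it therefore has a non-zero integral solution~$D$.

The group of degree zero divisor classes of a curve over a finite field is finite \cite[Proposition~5.1.3]{Sti}. So a positive multiple of~$D$ is the divisor of a non-constant $f\in k(X)$. The function $\pi_1^*f/\pi_2^*f$ has neither zeros nor poles. It thus lies in~$k^*$, and is a root of unity. Replacing $f$ by a power, we get $\pi_1^*f=\pi_2^*f$.

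On $Y_n$ we then have $x_0^*f=\dots=x_n^*f$, so that $k(Y_n)$ is generated by conjugates of $k(X)$ over~$k(f)$. Hence every $k(Y_n)$ embeds over $x_0^*k(X)=k(X)$ in the normal closure of the finite extension $k(X)/k(f)$. This is impossible, since $[k(Y_n):k(X)]=d^n$ is unbounded.

For the last assertion, apply the first to $(\deg D')D-(\deg D)D'$.
\end{preuve}

Let $\Graphe_\infty$ be the directed graph on $X(k)$ with an edge $P\to P'$ whenever $(P,P')\in\Gamma$. A subgraph is {\em $d$-regular} if each of its vertices has $d$ successors and $d$ predecessors in it. We recover \cite[Theorem~19]{HP}, although we shall not need it.

\begin{theo}\label{graph}
Let $(X,\Gamma)$ be as in section~\ref{s_setup}. Then $\Graphe_\infty$ has no more than one finite $d$-regular strongly connected component.
\end{theo}

\begin{preuve}
Let $S$ be the vertex set of such a component. For $P\in S$, the fiber $\pi_1^{-1}(P)\subset Y_1$ consists of $d$ unramified points, all sent into~$S$ by~$\pi_2$. The same holds with $\pi_1$ and $\pi_2$ exchanged. So $\sum_{P\in S}P$ is invariant, and proposition~\ref{rigid} shows that $S$ is unique.
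\end{preuve}

\section{Application to the asymptotic number of points}\label{s_asymptotic}

We first attach an invariant divisor to each field~$\FF_{q^r}$. The main theorem follows by comparing two of these divisors.

\subsection{The limit divisor of the rational points}

Let $Z_{n,r}$ be the sum of the points of $Y_n(\FF_{q^r})$, each with coefficient one.

\begin{prop}\label{limit}
For every $r\geq1$, there is an effective invariant divisor~$D_r$ on~$X$, possibly zero, such that
$$
\deg D_r=\lim_{n\to\infty}\frac{N_r(Y_n)}{d^n}
\qquad\text{and}\qquad
x_n^*D_r\leq Z_{n,r}\quad\text{for all } n\geq 0.
$$
\end{prop}

\begin{preuve}
We drop $r$ from the notation $Z_{n,r}$. The image of a rational point is rational, so in the square~\eqref{square} we have
\begin{equation}\label{rational}
Z_{m+n}\leq u^*Z_m\qquad\text{and}\qquad Z_{m+n}\leq v^*Z_n.
\end{equation}

{\bfseries Construction.} Consider the divisors $E_{m,n}=d^{-n}u_*Z_{m+n}$ on~$Y_m$. For each step $u:Y_{j+1}\to Y_j$, the first inequality gives $u_*Z_{j+1}\leq dZ_j$. Hence
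$$
Z_m=E_{m,0}\geq E_{m,1}\geq E_{m,2}\geq\dots\geq0,
$$
and this sequence has a limit $E_m\leq Z_m$. Put $D_r=E_0$. Since $\deg E_{m,n}=d^{-n}N_r(Y_{m+n})$, the divisor $D_r$ has the stated degree, and $\deg E_m=d^m\deg D_r$.

\smallbreak

{\bfseries The inequality.} The second inequality in~\eqref{rational} and lemma~\ref{basechange} give
$$
E_{m,n}\leq d^{-n}u_*v^*Z_n=x_m^*E_{0,n}.
$$
In the limit, $E_m\leq x_m^*D_r$. Both sides have degree $d^m\deg D_r$, so they are equal. Thus $x_m^*D_r=E_m\leq Z_m$.

\smallbreak

{\bfseries Invariance.} Take $n=1$ in the square~\eqref{square}. On $Y_{m+1}$ we now have
$$
v^*\pi_1^*D_r=u^*x_m^*D_r\leq u^*Z_m,
\qquad
v^*\pi_2^*D_r=x_{m+1}^*D_r\leq Z_{m+1}\leq u^*Z_m.
$$
So the divisor $M=\max(\pi_1^*D_r,\pi_2^*D_r)$ satisfies $v^*M\leq u^*Z_m$, whence $d^m\deg M\leq d\,N_r(Y_m)$. Letting $m\to\infty$, we get $\deg M\leq d\deg D_r$. But each $\pi_i^*D_r$ is at most~$M$ and has degree $d\deg D_r$. Therefore $\pi_1^*D_r=M=\pi_2^*D_r$.
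\end{preuve}

\subsection{The vanishing of all but one of the~$\beta_r$}

\begin{theo}\label{main}
Let $(X,\Gamma)$ be as in section~\ref{s_setup}, and assume that $g_n\to\infty$. Then $\beta_r\neq0$ for at most one integer $r\geq1$.
\end{theo}

\begin{preuve}
Suppose that $\beta_r\neq0$ and $\beta_s\neq0$. By proposition~\ref{limit}, the divisor $Z_{n,r}-x_n^*D_r$ is effective of degree~$o(d^n)$. So only $o(d^n)$ points of $Y_n(\FF_{q^r})$ lie outside the support of~$x_n^*D_r$. On the other hand, $B_r(Y_n)$ is not $o(d^n)$, because $\beta_r\neq0$ and $d^n=O(g(Y_n))$. Hence, for some~$n$, the support of $x_n^*D_r$ contains a point~$Q$ of degree exactly~$r$.

In particular $D_r\neq0$, and likewise $D_s\neq0$. By proposition~\ref{rigid}, these two divisors are proportional. So $Q$ lies in the support of $x_n^*D_s\leq Z_{n,s}$. Thus $Q$ is defined over~$\FF_{q^s}$, and $r$ divides~$s$. By symmetry, $r=s$.
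\end{preuve}

\begin{rk}
Proposition~\ref{limit} is modelled on a classical fact of probability theory: a shift invariant function of a stationary Markov chain depends only on the initial state. Here lemma~\ref{basechange} plays the part of the Markov property.
\end{rk}

\subsection{Totally split points}

\begin{cor}\label{split}
Under the hypotheses of theorem~\ref{main}, suppose that $\lambda_r>0$. Then there are $m\geq0$ and $Q\in Y_m(\FF_{q^r})$ such that, for every~$n$, the fiber of $u:Y_{m+n}\to Y_m$ over~$Q$ consists of $d^n$ points defined over~$\FF_{q^r}$.
\end{cor}

\begin{preuve}
By lemma~\ref{degrees}, $N_r(Y_n)$ is not $o(d^n)$. So some point~$P$ has a coefficient $c>0$ in~$D_r$. By invariance, $x_0^*D_r=x_n^*D_r\leq Z_{n,r}$ on every~$Y_n$. Hence each point~$Q$ of the tower with $x_0(Q)=P$ is defined over~$\FF_{q^r}$ and satisfies $e(Q|P)\leq1/c$. Choose a level~$m$ and such a point $Q\in Y_m$ for which $e(Q|P)$ is largest. Then all the points above~$Q$ are unramified over~$Q$.
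\end{preuve}

\begin{rk}
The tower $y^3=(x+1)^3+1$ on $X=\PP^1$ over~$\FF_4$ is mentioned in~\cite{HP} as one for which (H) fails. Its equation reads $(y/x)^3=1+1/x+1/x^2$, so $x$ and $y$ have the same three simple poles on~$Y_1$. The graph shows only one loop at~$\infty$. Nevertheless the divisor~$[\infty]$ is invariant, and $\infty$ splits totally by Hensel's lemma. Propositions~\ref{rigid} and~\ref{limit} then give $D_r=[\infty]$ and $N_r(Y_n)=3^n+o(3^n)$ for every~$r$.
\end{rk}

\end{document}
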